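\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ham}{H_\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary construction of periodic vortex pairs with prescribed minimal period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
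Bartsch and Sacchet proved that the two-vortex system
\[
  \ka_j\dot z_j=J\nabla_{z_j}\ham(z_1,z_2),\quad j=1,2,
\]
in a domain $\Om\subset\R^2$ has infinitely many periodic solutions with a prescribed minimal period, in which a rapidly spinning pair travels along a level line of the Robin function. They assume that the nearby level lines are star-shaped and have strictly monotone periods, and they apply the higher dimensional Poincar\'e-Birkhoff theorem of Fonda and Ure\~na. We give a short proof based on the implicit function theorem and Gronwall's inequality. Each solution comes from a maximum or a minimum of a function on a planar annulus. The proof needs no additional regularity or non-degeneracy, and it shows that star-shapedness is superfluous. We also correct the constant in the asymptotic formula for the angular velocity of the pair.
\end{abstract}

{\bf MSC 2020:} Primary: 37J46; Secondary: 34C25, 37N10, 76B47

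{\bf Key words:} point vortices; periodic solutions; prescribed minimal period; generating function

\section{Introduction}

Two point vortices with positions $z_1,z_2$ in a domain $\Om\subset\R^2$ and strengths $\ka_1,\ka_2\ne0$ obey the equations
\begin{equation}\label{eq:main}
  \ka_j\dot z_j=J\nabla_{z_j}\ham(z_1,z_2),\quad j=1,2,\qquad
  J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:ham}
  \ham(z_1,z_2)=-\frac{\ka_1\ka_2}{\pi}\log|z_1-z_2|-2\ka_1\ka_2g(z_1,z_2)-\ka_1^2h(z_1)-\ka_2^2h(z_2).
\end{equation}
In fluid mechanics $g$ is the regular part of a hydrodynamic Green's function and $h(z)=g(z,z)$ is the Robin function; see \cite{MP,Newton} for background. When $\ka_1+\ka_2\ne0$, two nearby vortices spin rapidly around their center of vorticity. This center behaves almost like a single vortex, which would move on a level line of $h$.

In general domains, periodic solutions of the $N$-vortex problem are known near critical points of $h$ \cite{BD}, near the boundary \cite{BDG}, and near equilibria of several vortices \cite{Gebhard}. The stability of the first kind is studied in \cite{GO}. Bartsch and Sacchet \cite{BS} found infinitely many periodic solutions of \eqref{eq:main} that follow a closed level line of $h$ and have exactly the minimal period of the single vortex on that line. They verify twist conditions on a product of two annuli in $\R^4$ and invoke the Poincar\'e-Birkhoff theorem of Fonda and Ure\~na \cite{FU}, which rests on infinite dimensional critical point theory. That theorem requires star-shaped boundary curves, and \cite[Remark~2.3~e)]{BS} asks whether the vortex problem really needs this restriction. For periodic perturbations of autonomous planar systems it had been removed in \cite{FSZ}.

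Recently Fejoz and Wang \cite[Theorem~B]{FW} treated close pairs in the hydrodynamic case, where $g$ is real analytic. Under a non-degenerate twist condition they obtain invariant tori, periodic orbits and Mather sets along the level lines of $h$. In that theorem it is the energy that is prescribed, rather than the period.

The purpose of this note is an elementary proof of the theorem of Bartsch and Sacchet. We start the pair in horizontal position with center of vorticity $x$, and tune its energy, depending on $x$, so that it makes exactly $n$ turns in the prescribed time. Let $P_n(x)$ be the final position of the center. By conservation of energy, fixed points of the planar map $P_n$ give periodic solutions. These fixed points are the critical points of an explicit function $S_n$, essentially the action. On the boundary of a thin annulus $\nabla S_n$ points everywhere outward or everywhere inward, so $S_n$ has an extremum inside. No form of the Poincar\'e-Birkhoff theorem is used, nor are averaging, action-angle variables or minimax methods.

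The individual devices have a long history. Using an angle as time on an energy level is classical \cite[\S45]{Arnold}. For vortex pairs, the exponential of the energy as small parameter, the section $\arg(z_1-z_2)=0$, and a rescaling of $z_1-z_2$ similar to \eqref{eq:u} below all appear in \cite{FW}. Closing up an angle first and then extremizing a function is the idea of Birkhoff and Lewis \cite{BL}. The function $S_n$ is Poincar\'e's generating function of $P_n$; see \cite{Weinstein}, and see \cite{Kud} for generating functions in slow-fast systems. The point of the present proof is to reduce to the plane at fixed period and variable energy, in a way that gives $C^1$ convergence of $P_n$ although $g$ is only of class $C^2$.

Section~\ref{sec:res} contains the theorem and a comparison with the statement in \cite{BS}. The solutions are found in Section~\ref{sec:pf-main}, using a proposition on the maps $P_n$ that is proved in Section~\ref{sec:pf-prop}. Their angular velocity and action are computed in Section~\ref{sec:rot}.

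\section{Statement of results}\label{sec:res}

Let $g:\Om\times\Om\to\R$ be an arbitrary symmetric function of class $C^2$, let $h(z)=g(z,z)$, and let $\ham$ be given by \eqref{eq:ham}. Throughout, $\ka_1$, $\ka_2$ and $\ka:=\ka_1+\ka_2$ are nonzero. We write $Z(t;x)$ for the solution of the one-vortex system
\begin{equation}\label{eq:one}
  \dot Z=-\ka J\nabla h(Z)
\end{equation}
with $Z(0;x)=x$, and we fix a non-constant periodic orbit $\cC_c\subset h^{-1}(c)$ of \eqref{eq:one}. As $\nabla h\ne0$ on $\cC_c$, this orbit lies in the interior of a compact annulus $K\subset\Om$ that is foliated by non-constant periodic orbits $\cC_d=K\cap h^{-1}(d)$, $c_0\le d\le d_0$. Their minimal periods $T(d)$ are the first return times to a transversal, so they depend continuously on $d$.

\begin{ass}\label{ass}
There are levels $c_1<c<d_1$, arbitrarily close to $c$, such that $T(c)$ lies strictly between $T(c_1)$ and $T(d_1)$.
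\end{ass}

The center of vorticity and the relative position of a pair $z=(z_1,z_2)$ are
\[
  C=\frac{\ka_1z_1+\ka_2z_2}{\ka},\qquad D=z_1-z_2=|D|(\cos\theta,\sin\theta).
\]
Indices attached to $z$ are passed on to $C$, $D$ and $\theta$. The action of a path $z$, closed or not, is
\[
  \cA(z)=\int_0^{T(c)}\Big(\frac12\sum_{j=1}^2\ka_j\langle\dot z_j,Jz_j\rangle-\ham(z)\Big)\,dt.
\]

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $C^*(t)$ be a solution of \eqref{eq:one} on $\cC_c$. Then for every large integer $n$ there is a periodic solution $z^{(n)}$ of \eqref{eq:main} with minimal period $T(c)$ such that $D^{(n)}$ makes exactly $n$ turns per period. As $n\to\infty$ the following hold, uniformly in $t\in\R$.
\begin{itemize}
\item[a)] $C^{(n)}(t)\to C^*(t)$.
\item[b)] $D^{(n)}(t)\to0$, and therefore $z^{(n)}_j(t)\to C^*(t)$ for $j=1,2$.
\item[c)] With $d_n=|D^{(n)}(0)|$ one has $\displaystyle d_n^2\,\dot\theta^{(n)}(t)\to\frac{\ka_1+\ka_2}{\pi}$.
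\item[d)] $\displaystyle\cA(z^{(n)})=-\frac{\ka_1\ka_2T(c)}{2\pi}\log n+O(1)$. In particular $\cA(z^{(n)})\to-\sgn(\ka_1\ka_2)\,\infty$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem}
a) In \cite[Theorem~2.2]{BS} the curves $\cC_d$ are assumed to be strictly star-shaped and $T$ to be strictly monotone. The second condition alone implies Assumption~\ref{ass}. Thus Theorem~\ref{thm:main} contains that result, with the correction described next, and answers the question about star-shapedness.

b) In the arXiv version of \cite{BS} the limit in part c) is printed as $\ka_1\ka_2/\pi$. This is a slip of normalization. Identity \eqref{eq:theta} below, taken at $t=0$, shows that no sequence of solutions satisfying a) and b) can have a limit other than $(\ka_1+\ka_2)/\pi$. The printed value belongs to the variable $w_1$ used in the proofs in \cite{BS}. There $\ka=1$, and $w_1$ is $\sqrt{|\ka_1\ka_2|}\,D$, reflected in an axis if $\ka_1\ka_2<0$. In terms of $w_1$, part c) does read $|w_1(0)|^2\frac{d}{dt}\arg w_1\to\ka_1\ka_2/\pi$.

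c) Some hypothesis on the periods is needed. Take $\Om=\R^2$, $\ka_1=\ka_2=1$ and $g=\langle z_1,z_2\rangle+2|C|^2|D|^2$. Then $h(z)=|z|^2$, $T\equiv\pi/2$ and $\ham=-\frac1\pi\log|D|-4|C|^2(1+|D|^2)$. Along solutions $|D|$ is constant and $\dot C=-4(1+|D|^2)JC$. Hence no solution with $C\ne0$ and $0<|D|<1$ has period $\pi/2$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

The theorem is invariant under changing the signs of $\ka_1$, $\ka_2$ and $t$ simultaneously, so we take $\ka>0$. Put $\mu=\ka_1\ka_2/\ka$. Substituting $z_1=C+\frac{\ka_2}{\ka}D$ and $z_2=C-\frac{\ka_1}{\ka}D$ turns the equations and the action into
\begin{gather}
  \ka\dot C=J\nabla_C\ham,\qquad \mu\dot D=J\nabla_D\ham,\label{eq:CD}\\
  \cA(z)=\int_0^{T(c)}\Big(\frac\ka2\langle\dot C,JC\rangle+\frac\mu2\langle\dot D,JD\rangle-\ham\Big)\,dt.\label{eq:action}
\end{gather}
The Hamiltonian has the form
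\[
  \ham=-\frac{\ka_1\ka_2}{\pi}\big(\log|D|+G(C,D)\big),\qquad G(C,0)=\frac{\pi\ka}{\mu}h(C),
\]
with $G$ of class $C^2$ in a neighbourhood of $K\times\{0\}$. Consequently
\begin{equation}\label{eq:theta}
  |D|^2\dot\theta=-\langle\dot D,JD\rangle=\frac\ka\pi\big(1+\langle\nabla_DG,D\rangle\big).
\end{equation}

We replace $D$ by
\begin{equation}\label{eq:u}
  u=e^{G(C,D)}D=\eps(\cos\theta,\sin\theta),\qquad\text{so that}\quad \ham=-\frac{\ka_1\ka_2}{\pi}\log\eps.
\end{equation}
For fixed $C$ the map $D\mapsto u$ preserves rays, and its derivative at $0$ is $e^{G(C,0)}$ times the identity matrix $I$. Hence $(C,D)\mapsto(C,u)$ is a $C^2$ diffeomorphism between two neighbourhoods of $K\times\{0\}$. By conservation of energy, \eqref{eq:CD} takes the form
\begin{equation}\label{eq:normal}
  \dot C=V(C,u),\qquad \dot\eps=0,\qquad \dot\theta=\frac{\om(C,u)}{\eps^2}
\end{equation}
for $u\ne0$, where
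\[
  V=-\frac\mu\pi J\nabla_CG,\qquad \om=\frac\ka\pi e^{2G}\big(1+\langle\nabla_DG,D\rangle\big)
\]
are evaluated at $(C,D(C,u))$. Both $V$ and $\om$ are of class $C^1$, also at $u=0$. Moreover $V(C,0)=-\ka J\nabla h(C)$, and $\om(C,0)$ is a positive function of $h(C)$. We shrink the neighbourhoods so that $\om>0$ throughout.

The following proposition, proved in Section~\ref{sec:pf-prop}, selects the energy for which $n$ turns take the time $T(c)$.

\begin{prop}\label{prop}
For every large $n$ there is a $C^1$ function $\eps_n:K\to(0,\infty)$ such that the solution $z_n(t;x)$ of \eqref{eq:normal} with initial values $C=x$, $\eps=\eps_n(x)$, $\theta=0$ exists for $0\le t\le T(c)$ and has the following properties.
\begin{itemize}
\item[a)] $\theta_n(T(c);x)=2\pi n$.
\item[b)] $2\pi n\,\eps_n(x)^2\to T(c)\,\om(x,0)$ and $C_n(t;x)\to Z(t;x)$, uniformly in $x\in K$ and $t\in[0,T(c)]$.
\item[c)] The maps $P_n:=C_n(T(c);\cdot)$ converge to $P:=Z(T(c);\cdot)$ in $C^1(K,\R^2)$.
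\end{itemize}
\end{prop}

By a), and since $\eps$ is constant, $u$ returns to its initial value at time $T(c)$. Thus $z_n(\cdot\,;x)$ is $T(c)$-periodic whenever $P_n(x)=x$. The next two lemmas provide such points.

\begin{lem}\label{lem:S}
The function $S_n(x)=\frac2\ka\cA(z_n(\cdot\,;x))+\langle x,JP_n(x)\rangle$ has the gradient
\begin{equation}\label{eq:S}
  \nabla S_n(x)=\big(I+P_n'(x)\big)^{\!\top}J\big(P_n(x)-x\big).
\end{equation}
\end{lem}

\begin{proof}
The vector field and the initial values are of class $C^1$, so $z_n$ and $\dot z_n$ are $C^1$ functions of $(t,x)$. Let $\de$ denote the derivative with respect to $x$ in a direction $v\in\R^2$. We differentiate \eqref{eq:action} and integrate by parts. The integral terms cancel by \eqref{eq:CD}, which leaves
\[
  \de\cA(z_n)=\Big[\frac\ka2\langle\de C_n,JC_n\rangle+\frac\mu2\langle\de D_n,JD_n\rangle\Big]_{t=0}^{t=T(c)}.
\]
At both ends $D_n$ is horizontal for every $x$. Hence $\de D_n$ is horizontal too, and the second term vanishes. Therefore
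\begin{align*}
  \de S_n&=\langle P_n'v,JP_n\rangle-\langle v,Jx\rangle+\langle v,JP_n\rangle-\langle P_n'v,Jx\rangle\\
  &=\big\langle(I+P_n')v,J(P_n-x)\big\rangle.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:fix}
Every neighbourhood of $\cC_c$ contains a fixed point of $P_n$ for all large $n$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop}~c), $\nabla S_n$ converges uniformly on $K$ to
\[
  Y(x):=\big(I+P'(x)\big)^{\!\top}J\big(P(x)-x\big).
\]
For $x\in\cC_c$ we have $P(x)=x$, so differentiating $h\circ P=h$ gives $P'(x)^\top\nabla h(x)=\nabla h(x)$. The flow of \eqref{eq:one} preserves area, hence the other eigenvalue of $P'(x)$ equals $1$ as well. Thus
\begin{equation}\label{eq:onC}
  \det(I+P')=4\quad\text{and}\quad(I+P')^\top\nabla h=2\nabla h\qquad\text{on }\cC_c.
\end{equation}
For $x\in\cC_d$ we have $x=Z(T(d);x)$, and \eqref{eq:one} yields
\[
  J\big(P(x)-x\big)=\ka\int_{T(d)}^{T(c)}\nabla h(Z(t;x))\,dt=\ka\big(T(c)-T(d)\big)\big(\nabla h(x)+o(1)\big)
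\]
as $d\to c$, uniformly in $x\in\cC_d$. Together with \eqref{eq:onC} and the continuity of $P'$ this gives
\begin{equation}\label{eq:Y}
  Y(x)=2\ka\big(T(c)-T(d)\big)\big(\nabla h(x)+o(1)\big).
\end{equation}

Now fix $c_1,d_1$ as in Assumption~\ref{ass} and let $K_1=\{x\in K:c_1\le h(x)\le d_1\}$. If they are close enough to $c$, then $K_1$ lies in the given neighbourhood, $I+P'$ is invertible on $K_1$, and by \eqref{eq:Y} the function $\langle Y,\nabla h\rangle$ is positive on one boundary curve of $K_1$ and negative on the other. An outer normal of $K_1$ is $\nabla h$ on $\cC_{d_1}$ and $-\nabla h$ on $\cC_{c_1}$. So $Y$ points strictly outward on all of $\pa K_1$, or strictly inward on all of $\pa K_1$.

For large $n$ the same is true of $\nabla S_n$, and $I+P_n'$ is invertible on $K_1$. In the outward case the minimum of $S_n$ over $K_1$ is attained at an interior point $x$, and in the inward case the maximum is. There $\nabla S_n(x)=0$, and \eqref{eq:S} gives $P_n(x)=x$.
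\end{proof}

We can now define the solutions of Theorem~\ref{thm:main}. Let $x_n\in K$ be a fixed point of $P_n$ nearest to $\cC_c$. By Lemma~\ref{lem:fix} we have $\dist(x_n,\cC_c)\to0$, so there are $a_n\in\R$ with $x_n-C^*(a_n)\to0$. We extend $z_n(\cdot\,;x_n)$ periodically and set
\[
  z^{(n)}(t):=z_n(t-a_n;x_n).
\]
Proposition~\ref{prop}~b) shows that $C_n(t;x_n)-C^*(t+a_n)\to0$ uniformly on $[0,T(c)]$, hence on $\R$, and that $\eps_n(x_n)\to0$. This proves parts a) and b) of the theorem.

Suppose that for infinitely many $n$ the minimal period of $z^{(n)}$ were $T(c)/k_n$ with an integer $k_n\ge2$. Multiplying it by $\lfloor k_n/2\rfloor$ gives a period of $z^{(n)}$ in $[T(c)/3,T(c)/2]$. By a), any limit point of these periods is a period of $C^*$, contrary to the minimality of $T(c)$. So $z^{(n)}$ has minimal period $T(c)$ for large $n$. For parts c) and d) see Section~\ref{sec:rot}.

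\section{Proof of Proposition~\ref{prop}}\label{sec:pf-prop}

For $p=(x,\tau)\in K\times[T(c)/2,2T(c)]$ consider the solution of \eqref{eq:normal} that starts at
\begin{equation}\label{eq:eps}
  C=x,\qquad \eps=\sqrt{\frac{\tau\,\om(x,0)}{2\pi n}},\qquad\theta=0.
\end{equation}
Since $\dot\theta>0$ we may use $s=\theta/(2\pi n)$ as the independent variable, so that $n$ turns correspond to $0\le s\le1$. Then $u$ is known explicitly,
\[
  u=u_n(s,p)=\sqrt{\frac{\tau\,\om(x,0)}{2\pi n}}\;(\cos2\pi ns,\sin2\pi ns),
\]
and \eqref{eq:normal} is equivalent to the following problem for $y=(C,t)$:
\begin{equation}\label{eq:y}
  \frac{dy}{ds}=f_n(s,y,p):=\frac{\tau\,\om(x,0)}{\om(C,u_n)}\,\big(V(C,u_n),1\big),\qquad y(0)=(x,0).
\end{equation}
Let $f_\infty$ be the right hand side with $u_n$ replaced by $0$. Because $\om(\cdot,0)$ is constant along the orbits of \eqref{eq:one}, the solution for $f_\infty$ is
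\[
  y_\infty(s,p)=\big(Z(\tau s;x),\,\tau s\big),
\]
and its first component stays in $K$.

Both $u_n$ and $\pa_pu_n$ are $O(n^{-1/2})$ uniformly, and $V,\om$ are of class $C^1$. Hence $f_n$, $\pa_yf_n$, $\pa_pf_n$ converge to $f_\infty$, $\pa_yf_\infty$, $\pa_pf_\infty$, uniformly in $s$, in $p$, and in $C$ in a compact neighbourhood of $K$. By Gronwall's inequality the solution $y_n$ of \eqref{eq:y} exists on $[0,1]$ for large $n$, and $y_n\to y_\infty$ uniformly in $(s,p)$. The derivative $\xi=\pa_py_n$ solves the linear equation
\[
  \frac{d\xi}{ds}=\pa_yf_n(s,y_n,p)\,\xi+\pa_pf_n(s,y_n,p),
\]
whose coefficients converge uniformly and whose initial value does not depend on $n$. So $\pa_py_n\to\pa_py_\infty$ uniformly as well. The fast oscillation of $u_n$ does no harm, since $f_n$ is never differentiated with respect to $s$.

Write $y_n=(\gamma_n,t_n)$. We have shown in particular that the duration $t_n(1,x,\tau)$ of $n$ turns converges to $\tau$ in $C^1$, as a function of $(x,\tau)$. For large $n$ it therefore has a positive $\tau$-derivative and takes the value $T(c)$ at exactly one point $\tau=\tau_n(x)$, and $\tau_n\to T(c)$ uniformly. By the implicit function theorem $\tau_n$ is of class $C^1$, and $\nabla\tau_n=-\nabla_xt_n/\pa_\tau t_n\to0$ uniformly.

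Define $\eps_n(x)$ by \eqref{eq:eps} with $\tau=\tau_n(x)$. Then a) and the first limit in b) hold by construction. At the time $t=t_n(s,x,\tau_n(x))=T(c)s+o(1)$ the center is at $Z(T(c)s;x)+o(1)=Z(t;x)+o(1)$, which is the second limit in b). Finally, by the chain rule, $P_n(x)=\gamma_n(1,x,\tau_n(x))$ converges to $Z(T(c);x)$ in $C^1$. This is c).\qed

\section{Angular velocity and action}\label{sec:rot}

\begin{proof}[Proof of Theorem~\ref{thm:main} c)]
Since $h(C^*(t))=c$, parts a) and b) imply that $G(C^{(n)},D^{(n)})$ converges uniformly to the constant $\pi\ka c/\mu$. The quantity $\eps=|D|e^G$ is conserved, so $|D^{(n)}(t)|/d_n\to1$ uniformly. On the other hand $|D^{(n)}|^2\dot\theta^{(n)}\to\ka/\pi$ uniformly, by \eqref{eq:theta} and b). The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} d)]
Along $z^{(n)}$ the first two terms of the integrand in \eqref{eq:action} are bounded independently of $n$, by \eqref{eq:normal} and \eqref{eq:theta}. By \eqref{eq:u} and Proposition~\ref{prop}~b), the third term is the constant
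\[
  -\ham(z^{(n)})=\frac{\ka_1\ka_2}{\pi}\log\eps_n(x_n)=-\frac{\ka_1\ka_2}{2\pi}\log n+O(1).
\]
Integration over $[0,T(c)]$ completes the proof.
\end{proof}

\end{document}
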